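# A short proof of the $L^p$–$L^q$ classification of metaplectic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giacchi determined the exponents $0<p,q\le\infty$ for which a metaplectic operator is bounded from $L^p(\mathbb R^d)$ to $L^q(\mathbb R^d)$. We give a short proof that needs no normal form for a general symplectic matrix. We apply the operator to the sum of a function and a distant time-frequency shift of it. This gives four numerical inequalities, which settle the difficult case at once.

## 1. The theorem and its known proofs

Let $d\ge1$. For $z=(x,\xi)\in\mathbb R^d\times\mathbb R^d$ put
$$\rho(z)f(y)=e^{-\pi i x\cdot\xi}\,e^{2\pi i\xi\cdot y}f(y-x).$$
Let $S=\begin{pmatrix}A&B\\ C&D\end{pmatrix}$ be a real symplectic matrix with $d\times d$ blocks. A *metaplectic operator with projection $S$* is a unitary operator $U$ on $L^2(\mathbb R^d)$ such that
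$$U\rho(z)=\rho(Sz)U\qquad(z\in\mathbb R^{2d}).\tag{1}$$
Constant phase factors play no role in what follows.

Such an operator maps the Schwartz space $\mathcal S$ onto itself [4, Ch. 4]. Indeed, $\mathcal S$ consists of the $f\in L^2$ for which $z\mapsto\rho(z)f$ is a smooth map into $L^2$, and (1) preserves this property. The operator acts on tempered distributions by $\langle Uf,g\rangle=\langle f,U^{-1}g\rangle$.

For $0<p,q\le\infty$, we call $U$ *bounded from $L^p$ to $L^q$* if
$$\|U\|_{p\to q}:=\sup_{0\ne f\in\mathcal S}\frac{\|Uf\|_q}{\|f\|_p}<\infty .$$
Testing only on $\mathcal S$ can only strengthen the negative statements below. The positive statements are proved on all of $L^p$. We write $\mathcal Ff(\eta)=\int f(y)e^{-2\pi i\eta\cdot y}\,dy$, and $p'$ for the conjugate exponent of $p$.

**Theorem** (Giacchi [5, Theorem 1.1]). *Let $U$ be a metaplectic operator with projection $S$, and let $0<p,q\le\infty$.*

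*(i) If $B=0$, then $U$ is bounded from $L^p$ to $L^q$ if and only if $p=q$. It extends to a bijection of $L^p$ satisfying*
$$\|Uf\|_p=|\det A|^{1/p-1/2}\|f\|_p .$$

*(ii) If $B$ is invertible, then $U$ is bounded from $L^p$ to $L^q$ if and only if $1\le p\le2$ and $q=p'$. In that case*
$$\|U\|_{p\to p'}=|\det B|^{1/2-1/p}\,\|\mathcal F\|_{p\to p'} .$$

*(iii) If $B$ is singular and nonzero, then $U$ is bounded from $L^p$ to $L^q$ if and only if $p=q=2$.*

In [5, Theorem 1.1] the constant in (i) is written $|\det L|^{1/2-1/p}$, where $L=A^{-1}$, and (iii) is stated for "$p,q\neq2$". We prove the strongest reading, which excludes every pair other than $(2,2)$. Beckner [1] found the value $\|\mathcal F\|_{p\to p'}=(p^{1/p}/p'^{1/p'})^{d/2}$, but we do not need it.

### Previous proofs

Cases (i) and (ii) are essentially classical, and the substance of the theorem is (iii). The approaches I know all begin by putting $U$ in a normal form.

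* Giacchi [5, §§4–6] starts from the Dopico–Johnson parametrization of the symplectic group [3]. He determines which parameters correspond to $B=0$ and to $\det B\ne0$, and proves a commutation formula for partial Fourier transforms and chirp multipliers. For $p=q$ he then invokes Hörmander's theorem on chirp multipliers [7, Lemma 1.4] and the unboundedness of $\mathcal F$ on $L^p$. For $p\ne q$ he diagonalizes a submatrix and constructs tensor-product counterexamples.

* Giacchi, Oliveira and Tierney [6] recently classified the power-weighted inequalities for $1\le p,q\le\infty$. With trivial weights, their result gives the exponents above in that range. They use the representation of $U$ as a Fourier transform along a subspace, which Cordero, Giacchi and Malinnikova [2] derived from an integral formula of ter Morsche and Oonincx [8].

* The shortest route I can assemble from the literature uses that representation, or the Bruhat decomposition of the symplectic group (see [9]), to reduce $U$ to a partial Fourier transform. One then tests on tensor products and applies the converse of the Hausdorff–Young theorem. The work in this route lies in establishing the normal form.

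### What is new

The contribution is the proof of (iii), which works directly from (1). It uses no factorization, no integral formula for $U$, and no earlier unboundedness theorem. It never computes $Uf$ for any $f$, and the only property of $S$ it uses is invertibility. The cases $p=q$ and $p\ne q$, including exponents below $1$, all follow from the single inequality (3) below.

The starting point is Hörmander's argument that a nonzero translation-invariant operator cannot lower the Lebesgue exponent [7, Theorem 1.1]. The new observation is that this argument applies in every direction of phase space. Translations produce a constant that decreases with $p$, pure modulations produce one that increases with $p$, and the two constants agree only at $p=2$.

Section 2 proves (iii). For completeness, Section 3 derives (i) and (ii) from (1) as well. The Hausdorff–Young inequality is used once, for the sufficiency in (ii), of which it is a special case.

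## 2. Proof of (iii)

For $0<p\le\infty$ define
$$a(p)=2^{1/p},\qquad b(p)=\big\|1+e^{2\pi i\theta}\big\|_{L^p([0,1],\,d\theta)} .$$
The function $a$ is strictly decreasing. The function $b$ is strictly increasing by Hölder's inequality, because $[0,1]$ has measure $1$ and $|1+e^{2\pi i\theta}|$ is not constant. Since $a(2)=b(2)=\sqrt2$,
$$a(p)=b(p)\iff p=2.\tag{2}$$

Let $V=\{0\}\times\mathbb R^d$ be the space of pure modulations. For $z\ne0$ put
$$c_p(z)=\begin{cases}a(p),& z\notin V,\\ b(p),& z\in V.\end{cases}$$
The following lemma combines two classical limits, Hörmander's [7] and Fejér's [10, Ch. II].

**Lemma 1.** *If $f\in\mathcal S$, $z\neq0$ and $0<p\le\infty$, then*
$$\lim_{t\to\infty}\|f+\rho(tz)f\|_p=c_p(z)\,\|f\|_p .$$

*Proof.* Suppose $z\notin V$, and let $g=f\cdot\mathbf 1_{\{|y|\le r\}}$. For large $t$ the functions $g$ and $\rho(tz)g$ have disjoint supports, so $\|g+\rho(tz)g\|_p=2^{1/p}\|g\|_p$. With $s=\min(1,p)$, the triangle inequality for $\|\cdot\|_p^s$ gives, for all $t$,
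$$\big|\,\|f+\rho(tz)f\|_p^s-\|g+\rho(tz)g\|_p^s\,\big|\le2\|f-g\|_p^s .$$
Let $t\to\infty$ and then $r\to\infty$.

Suppose $z=(0,\xi)$, so that $(f+\rho(tz)f)(y)=(1+e^{2\pi it\xi\cdot y})f(y)$. If $p<\infty$, then every continuous $1$-periodic function $h$ satisfies
$$\int h(t\xi\cdot y)\,|f(y)|^p\,dy\;\longrightarrow\;\|f\|_p^p\int_0^1h(\theta)\,d\theta .$$
This holds for trigonometric polynomials by the Riemann–Lebesgue lemma, and hence for all such $h$ by uniform approximation. Take $h(\theta)=|1+e^{2\pi i\theta}|^p$.

If $p=\infty$, the norm is at most $2\|f\|_\infty=b(\infty)\|f\|_\infty$. Within distance $1/(t|\xi|)$ of a fixed maximum point of $|f|$ there is a point $y_t$ with $t\xi\cdot y_t\in\mathbb Z$. So the norm is at least $2|f(y_t)|$, which tends to $2\|f\|_\infty$. ∎

**Lemma 2.** *If $U$ is bounded from $L^p$ to $L^q$, then*
$$c_q(Sz)\le c_p(z)\qquad\text{for every }z\ne0.\tag{3}$$

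*Proof.* Let $M=\|U\|_{p\to q}$, so that $0<M<\infty$. For $f\in\mathcal S$, relation (1) gives
$$\|Uf+\rho(tSz)Uf\|_q=\|U(f+\rho(tz)f)\|_q\le M\,\|f+\rho(tz)f\|_p .$$
Since $Uf\in\mathcal S$ and $Sz\ne0$, Lemma 1 applies to both sides as $t\to\infty$. It gives
$$c_q(Sz)\,\|Uf\|_q\le M\,c_p(z)\,\|f\|_p .$$
Take the supremum over $f\in\mathcal S$ with $\|f\|_p=1$, and divide by $M$. ∎

Now let
$$W=S^{-1}V=\{(x,\xi):Ax+B\xi=0\},$$
so that $Sz\in V$ exactly when $z\in W$. Both $V$ and $W$ have dimension $d$, and
$$V\cap W=\{0\}\times\ker B .$$
Two proper subspaces cannot cover $\mathbb R^{2d}$. If $B\neq0$, then $V\ne W$, and since their dimensions are equal, neither contains the other. So if $U$ is bounded from $L^p$ to $L^q$, inequality (3) gives the following.

| Position of $z\ne0$ | Such a $z$ exists | Inequality (3) |
|---|---|---|
| $z\notin V\cup W$ | always | $a(q)\le a(p)$, that is, $p\le q$ |
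| $z\in V\cap W$ | if $B$ is singular | $b(q)\le b(p)$, that is, $q\le p$ |
| $z\in V\setminus W$ | if $B\ne0$ | $a(q)\le b(p)$ |
| $z\in W\setminus V$ | if $B\ne0$ | $b(q)\le a(p)$ |

If $B$ is singular and nonzero, all four rows apply. The first two give $p=q$. The last two then give $a(p)=b(p)$, so $p=q=2$ by (2). Conversely, $U$ is unitary on $L^2$. This proves (iii). ∎

## 3. The two classical cases

We use two of the identities satisfied by the blocks of a symplectic matrix:
$$A^TD-C^TB=I,\qquad AB^T=BA^T .$$

**Proof of (i).** The first two rows of the table show that $p=q$ is necessary.

Since $B=0$, the block $A$ is invertible and $S(0,\xi)=(0,A^{-T}\xi)$. For $f\in\mathcal S$, unitarity and (1) give
$$\langle\rho(0,\xi)f,f\rangle=\langle\rho(0,A^{-T}\xi)Uf,Uf\rangle .$$
After a change of variables on the right, this reads
$$\int e^{2\pi i\xi\cdot y}\,|f(y)|^2\,dy=\int e^{2\pi i\xi\cdot y}\,|\det A|\,|Uf(Ay)|^2\,dy\qquad(\xi\in\mathbb R^d).$$
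By uniqueness of the Fourier transform, $|Uf(Ay)|=|\det A|^{-1/2}|f(y)|$. Hence
$$\|Uf\|_p=|\det A|^{1/p-1/2}\|f\|_p\qquad(f\in\mathcal S,\ 0<p\le\infty).\tag{4}$$

For $p<\infty$, the space $\mathcal S=U\mathcal S$ is dense in $L^p$, so $U$ extends to a bijection of $L^p$ satisfying (4). On $L^\infty$, the operator $U$ is by definition the adjoint of $U^{-1}:L^1\to L^1$. The latter is $|\det A|^{-1/2}$ times a surjective isometry, and therefore so is its adjoint. ∎

**Proof of (ii).** The matrix $Q=B^{-1}A$ is symmetric, because $AB^T=BA^T$. Put $\Phi(y)=e^{\pi iQy\cdot y}$. Direct substitution gives
$$\Phi\cdot\rho(x,\xi)f=\rho(x,\xi+Qx)(\Phi f),\qquad \mathcal F\rho(x,\xi)=\rho(\xi,-x)\mathcal F .$$
Thus $Gf=\mathcal F(\Phi f)$ defines a metaplectic operator with projection $R(x,\xi)=(\xi+Qx,-x)$.

Since $Ax+B\xi=B(\xi+Qx)$, the first block row of $SR^{-1}$ is $(B\ \ 0)$. We may therefore apply (4) to $UG^{-1}$, whose projection is $SR^{-1}$, and obtain
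$$\|Uf\|_q=|\det B|^{1/q-1/2}\,\|\mathcal F(\Phi f)\|_q\qquad(f\in\mathcal S).$$
Multiplication by $\Phi$ is a bijection of $\mathcal S$ that preserves $\|\cdot\|_p$. Hence
$$\|U\|_{p\to q}=|\det B|^{1/q-1/2}\,\|\mathcal F\|_{p\to q}.\tag{5}$$

Suppose this quantity is finite. Replacing $f$ by $f(\lambda\,\cdot)$, with $\lambda>0$, multiplies $\|\mathcal Ff\|_q/\|f\|_p$ by $\lambda^{d(1/p+1/q-1)}$. So $1/p+1/q=1$. The first row of the table gives $p\le q$. Therefore $1\le p\le2$ and $q=p'$.

Conversely, for these exponents the Hausdorff–Young inequality $\|\mathcal Ff\|_{p'}\le\|f\|_p$ shows that (5) is finite, and $U$ extends to $L^p$ by density. Since $1/p'-1/2=1/2-1/p$, formula (5) gives the stated norm. ∎
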